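\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PGL}{\textup{PGL}}
\newcommand{\Gal}{\textup{Gal}}

\title{\textsc{The Longest Projectively Equivalent Pairs of Roots of Unity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small \textbf{Abstract.} A M\"obius transformation that does not preserve the set of roots of unity sends at most $14$ roots of unity to roots of unity, and up to the natural symmetries exactly two transformations attain this bound. Fu proved this theorem by a computer classification of vanishing sums of $24$ roots of unity. We give a short proof of both assertions, with no machine computation and no classification results. The key step applies Vieta's formula to the quartics that arise in the method of Beukers and Smyth.}

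{\small \textbf{Keywords.} Roots of unity $\cdot$ M\"obius transformations $\cdot$ Cyclotomic points on curves}

{\small \textbf{Mathematics Subject Classification.} 11D72 $\cdot$ 11R18 $\cdot$ 11L03}
\end{quote}

\section{Introduction and the statements of main results}

Write $\mu_{n}$ for the group of $n$-th roots of unity in $\mathbb{C}$, $\mu_{\infty}$ for the union of these groups, and $\Omega=\mathbb{Q}(\mu_{\infty})$.

\begin{defn}\label{def:pairs}
Denote by $\mathcal{C}_{n}$ the set of $n$-tuples of distinct roots of unity. Tuples $(s_{j}),(t_{j})\in\mathcal{C}_{n}$ form a projectively equivalent pair, written $(s_{j})\sim(t_{j})$, when some $\gamma\in\PGL(2,\mathbb{C})$ sends every $s_{j}$ to $t_{j}$. The pair is trivial if $\gamma$ can be taken in the group
\[
H:=\{z\mapsto\xi z^{\pm1}:\xi\in\mu_{\infty}\}
\]
generated by the rotations $z\mapsto\xi z$ and the inversion $z\mapsto1/z$. Recording $\exp(2\pi i\theta)$ as $\theta\in\mathbb{Q}/\mathbb{Z}$ gives the additive version $\mathcal{C}_{n}^{+}$ of $\mathcal{C}_{n}$.
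\end{defn}

\begin{example}\label{ex:operations}
Each of the following operations turns a nontrivial pair into a nontrivial pair.
\begin{itemize}
\item Rotating or inverting one of the two tuples.
\item Permuting the entries of both tuples in the same way.
\item Applying one element of $\Gal(\Omega/\mathbb{Q})$ to both tuples.
\end{itemize}
\end{example}

The purpose of this article is to give a simple proof of the following theorem of Fu \cite[Theorem 3]{Fu}.

\begin{thm}\label{thm:main}
For $n\geq15$, every projectively equivalent pair in $\mathcal{C}_{n}^{+}$ is trivial. Modulo the operations of Example \ref{ex:operations}, $\mathcal{C}_{14}^{+}$ contains exactly two nontrivial pairs, namely
\begin{eqnarray*}
 &  & \tfrac{1}{30}(0,1,2,3,4,5,6,9,11,14,18,22,25,27)\\
 & \sim & \tfrac{1}{30}(0,2,5,9,13,16,18,21,22,23,24,25,26,27)
\end{eqnarray*}
and
\begin{eqnarray*}
 &  & \tfrac{1}{60}(0,1,2,4,6,8,12,22,31,40,50,54,56,58)\\
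 & \sim & \tfrac{1}{60}(0,9,18,28,32,34,36,38,39,40,42,44,46,50).
\end{eqnarray*}
\end{thm}

Fu first lists all pairs of length $4$, extending the method of Poonen and Rubinstein \cite{PR} to vanishing sums of weight $24$, and then determines how these pairs can overlap. Both steps are done by computer. We neither use nor reprove the list of pairs of length $4$. Hubbard \cite{Hubbard} later gave a short argument, based on the method of Beukers and Smyth \cite{BS}, for the weaker bound $18$. Like Hubbard, we work with the graph of $\gamma$.

\begin{defn}\label{def:graph}
For $\gamma\in\PGL(2,\mathbb{C})$, let
\[
T(\gamma):=\{(x,y)\in\mu_{\infty}^{2}:y=\gamma(x)\}.
\]
For $\gamma\in\PGL(2,\Omega)$ and $\tau\in\Gal(\Omega/\mathbb{Q})$, let $\gamma^{\tau}$ be obtained by applying $\tau$ to the coefficients. We write $\gamma\approx h_{1}\circ\gamma^{\tau}\circ h_{2}$ for all such $\tau$ and all $h_{1},h_{2}\in H$. This equivalence relation preserves $|T(\gamma)|$. Finally, for $k\neq\pm1$, let
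\[
\gamma_{k}(z):=\frac{z-k}{1-kz}.
\]
\end{defn}

Theorem \ref{thm:main} will be deduced from the next statement.

\begin{thm}\label{thm:maps}
Suppose $\gamma\in\PGL(2,\mathbb{C})\setminus H$ and $|T(\gamma)|\geq14$. Then $|T(\gamma)|=14$, and $\gamma\approx\gamma_{k}$ with $k=2\sin18^{\circ}$ or $k=2\sin24^{\circ}$.
\end{thm}

We take from \cite{BS} the idea of comparing a point $(x,y)$ with its Galois conjugates of the forms $(\pm x,\pm y)$ and $(\pm x^{2},\pm y^{2})$. As Hubbard showed, this confines $T(\gamma)$ to the roots of four quartics, together with at most one pair of antipodal points $\pm(x,y)$. Our main observation is that changing one sign in such a quartic negates the product of its roots, whereas $-1$ is not a product of roots of unity of odd order. From this we show that $|T(\gamma)|\geq14$ forces the antipodal points to exist. They put $\gamma$ in the form $\gamma_{k}$, and three small equations in roots of unity then determine $k$.

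Section \ref{sec:prelim} contains the preliminaries. Theorems \ref{thm:maps} and \ref{thm:main} are proved in Sections \ref{sec:maps} and \ref{sec:main}. The only outside fact needed is the description of the Galois groups of cyclotomic fields.

\section{Preliminaries}\label{sec:prelim}

\subsection{Roots of unity of odd order}

Let $U$ be the group of roots of unity of odd order. Then $M:=U\cup(-U)$ is the group of roots of unity whose order is not divisible by $4$. Let $\sigma\in\Gal(\Omega/\mathbb{Q})$ be the automorphism that squares every element of $U$ and fixes the roots of unity of $2$-power order. We often write $a'$ for $\sigma(a)$. Thus
\begin{equation}\label{eq:sigma}
\sigma(x)=\varepsilon x^{2}\quad\text{for }\varepsilon=\pm1\text{ and }x\in\varepsilon U.
\end{equation}
For $u\in U$, put $C(u):=u+u^{-1}$ and $S(u):=u-u^{-1}$. Then
\[
\sigma(C(u))=C(u^{2})=C(u)^{2}-2=S(u)^{2}+2\quad\text{and}\quad\sigma(S(u))=S(u)C(u).
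\]
Let $\varphi=(1+\sqrt{5})/2$. Note that $C(u)=-1$ exactly when $u$ has order $3$, and that $C(u)$ is one of the roots $\varphi^{-1},-\varphi$ of $z^{2}+z-1$ exactly when $u$ has order $5$.

The equations in the next lemma are short vanishing sums of the kind studied by Mann \cite{Mann} and by Conway and Jones \cite{CJ}. Since all orders are odd, each can be solved directly by applying $\sigma$ twice.

\begin{lem}\label{lem:equations}
Let $u_{1},u_{2},u_{3},u_{4}\in U$.
\begin{itemize}
\item[(a)] If $C(u_{1})+C(u_{2})+C(u_{3})=-2$, then the three summands are $-1,\varphi^{-1},-\varphi$ in some order.
\item[(b)] If $C(u_{1})+C(u_{2})=C(u_{3})$, then $u_{1}$ and $u_{2}$ have order $5$, and $u_{3}$ has order $3$.
\item[(c)] If $S(u_{1})+S(u_{2})+S(u_{3})+S(u_{4})=0$ and $u_{1}u_{2}u_{3}u_{4}\neq1$, then $u_{1}/u_{2}$ or $u_{3}/u_{4}$ has order $3$.
\end{itemize}
\end{lem}

\begin{proof}
The power sums $p_{m}$ and the elementary symmetric functions $e_{m}$ of at most four numbers satisfy
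\begin{equation}\label{eq:newton}
p_{2}=e_{1}^{2}-2e_{2}\quad\text{and}\quad p_{4}=p_{2}^{2}-2e_{2}^{2}+4(e_{1}e_{3}-e_{4}).
\end{equation}
Write $C_{j}=C(u_{j})$.

(a) Take the three numbers $C_{j}$, so that $e_{1}=-2$ and $e_{4}=0$. Applying $\sigma$ to $p_{1}=-2$ gives $p_{2}=4$. Applying $\sigma$ to $p_{2}=4$ gives $p_{4}-4p_{2}+12=4$, so $p_{4}=8$. By (\ref{eq:newton}), $e_{2}=0$ and $e_{3}=1$. Hence $\prod(z-C_{j})=z^{3}+2z^{2}-1=(z+1)(z^{2}+z-1)$.

(b) Applying $\sigma$ gives $C_{1}^{2}+C_{2}^{2}-2=C_{3}^{2}=(C_{1}+C_{2})^{2}$, so $C_{1}C_{2}=-1$. Applying $\sigma$ to this gives $(C_{1}^{2}-2)(C_{2}^{2}-2)=-1$, so $C_{1}^{2}+C_{2}^{2}=3$ and $C_{3}^{2}=1$. Then $\sigma(C_{3})=C_{3}^{2}-2=-1$. Hence $C_{3}=-1$, and $C_{1},C_{2}$ are the roots of $z^{2}+z-1$.

(c) Take the four numbers $u_{j}$. By hypothesis $p_{1}=e_{1}$ is real. Since $\sigma$ commutes with complex conjugation, $p_{2}=\sigma(p_{1})$ and $p_{4}=\sigma(p_{2})$ are real. By (\ref{eq:newton}), so are $e_{2}$ and $e_{1}e_{3}-e_{4}$. As $|u_{j}|=1$, we have $e_{2}=e_{4}\overline{e_{2}}=e_{4}e_{2}$ and $e_{3}=e_{4}\overline{e_{1}}=e_{4}e_{1}$. In particular, $e_{4}(e_{1}^{2}-1)$ is real. But $e_{4}\in U\setminus\{1\}$ is not real, so $e_{2}=0$ and $e_{1}^{2}=1$. Then $\sigma(e_{1})=p_{2}=1$, so $e_{1}=1$ and
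\[
\prod(z-u_{j})=z^{4}-z^{3}-e_{4}z+e_{4}=(z-1)(z^{3}-e_{4}).
\]
Thus one of the pairs $\{u_{1},u_{2}\}$, $\{u_{3},u_{4}\}$ consists of two distinct cube roots of $e_{4}$.
\end{proof}

\subsection{Antipodal points}

Until the end of Section \ref{sec:maps}, we assume that $\gamma\notin H$ and that $T:=T(\gamma)$ has at least three elements. Three points determine a M\"obius transformation, so $\gamma$ is defined over $\Omega$, preserves the unit circle, and commutes with $z\mapsto1/\overline{z}$. If $\gamma$ sent $0$ or $\infty$ into $\{0,\infty\}$, it would therefore permute these two points. It would then have the form $\xi z^{\pm1}$, with $\xi\in\mu_{\infty}$ because $T\neq\emptyset$. Hence
\[
\gamma(z)=\frac{az+b}{cz+d}\quad\text{with }a,b,c,d\in\Omega\text{ and }abcd\neq0.
\]

\begin{defn}
A point $(x,y)\in T$ is antipodal if $(-x,-y)\in T$. Let $T^{*}$ be the set of points of $T$ that are not antipodal.
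\end{defn}

An antipodal point satisfies $cxy=b$ and $dy=ax$, hence $x^{2}=bd/(ac)$. So $T$ has either no antipodal points or exactly two. Composing $\gamma$ with rotations on either side translates both $T$ and $T^{*}$ by an element of $\mu_{\infty}^{2}$.

The following lemma is a form of the first step of the Beukers--Smyth method.

\begin{lem}\label{lem:coset}
If $|T^{*}|\geq9$, then $T^{*}$ lies in a single coset of $M^{2}=M\times M$ in $\mu_{\infty}^{2}$.
\end{lem}

\begin{proof}
After rotations, $(1,1)\in T^{*}$. It suffices to show that $Y\subseteq M^{2}$ for every finite $Y\subseteq T^{*}$ with $(1,1)\in Y$ and $|Y|\geq9$. Let $N$ be minimal with $Y\subseteq\mu_{N}^{2}$, and suppose that $4\mid N$. Then $1+N/2$ is prime to $N$, so some $\tau\in\Gal(\Omega/\mathbb{Q})$ acts on $\mu_{N}$ by $x\mapsto x^{N/2}x$. Put $\chi(x,y)=(x^{N/2},y^{N/2})\in\{\pm1\}^{2}$.

Some value $(\varepsilon,\delta)$ of $\chi$ is taken at three points of $Y$. The identity $\gamma^{\tau}(\varepsilon z)=\delta\gamma(z)$ then holds for three values of $z$, hence for all $z$. For any $(x,y)\in Y$, with $\chi(x,y)=(\varepsilon_{1},\delta_{1})$, we get
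\[
\delta_{1}y=\gamma^{\tau}(\varepsilon_{1}x)=\delta\gamma(\varepsilon\varepsilon_{1}x),\quad\text{that is,}\quad(\varepsilon\varepsilon_{1}x,\delta\delta_{1}y)\in T.
\]
The signs $\varepsilon\varepsilon_{1}$ and $\delta\delta_{1}$ are equal because $\gamma$ is a bijection, and they are not both $-1$ because $(x,y)$ is not antipodal. So $\chi$ is constant on $Y$, with value $\chi(1,1)=(1,1)$. This means $Y\subseteq\mu_{N/2}^{2}$, contrary to the choice of $N$.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:maps}}{5}}\label{sec:maps}

We assume throughout this section that $|T|\geq14$.

\subsection{Four quartics}

For $\varepsilon,\delta\in\{\pm1\}$, define $T_{\varepsilon,\delta}:=T\cap(\varepsilon U\times\delta U)$ and
\[
F_{\varepsilon,\delta}(z):=(cz+d)^{2}(\varepsilon a'z^{2}+b')-\delta(az+b)^{2}(\varepsilon c'z^{2}+d').
\]
This polynomial is nonzero, since otherwise $(cz+d)^{2}$ would divide $\varepsilon c'z^{2}+d'$, which has distinct roots. For $|z|=1$ we have $cz+d\neq0$, and so
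\begin{equation}\label{eq:roots}
F_{\varepsilon,\delta}(z)=0\quad\Leftrightarrow\quad\gamma^{\sigma}(\varepsilon z^{2})=\delta\gamma(z)^{2}.
\end{equation}
By (\ref{eq:sigma}), the first coordinates of the points of $T_{\varepsilon,\delta}$ are distinct roots of $F_{\varepsilon,\delta}$. Hence $|T_{\varepsilon,\delta}|\leq4$. We call $T_{\varepsilon,\delta}$ full if it has four elements.

\begin{lem}\label{lem:vieta}
If $T_{-\varepsilon,\delta}$ is full, then $F_{\varepsilon,\delta}$ has degree $4$ and the product of its roots lies in $-U$. In particular, $T_{\varepsilon,\delta}$ is not full.
\end{lem}

\begin{proof}
The coefficient of $z^{4}$ in $F_{\varepsilon,\delta}$ is $\varepsilon(c^{2}a'-\delta a^{2}c')$, and the constant term is $d^{2}b'-\delta b^{2}d'$. Replacing $\varepsilon$ by $-\varepsilon$ negates the former and preserves the latter. Now $F_{-\varepsilon,\delta}$ has four roots in $-\varepsilon U$, so it has degree $4$ and the product of its roots lies in $U$. Vieta's formula gives the first assertion. The second follows because a product of four elements of $\varepsilon U$ lies in $U$.
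\end{proof}

Lemma \ref{lem:vieta} also applies to $\gamma^{-1}$, whose graph is that of $\gamma$ with the coordinates exchanged. So $T_{\varepsilon,\delta}$ and $T_{\varepsilon,-\delta}$ cannot both be full either.

\begin{prop}\label{prop:antipodal}
The set $T$ contains an antipodal point.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:coset}, after rotations $T$ is the union of the four sets $T_{\varepsilon,\delta}$. As $|T|\geq14$, at least two of them are full. Two full sets must differ in both signs, so exactly two are full, and the other two have three elements each. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $T_{-1,1}$ and $T_{1,-1}$ are full and that
\[
T_{1,1}=\{(x_{1},y_{1}),(x_{2},y_{2}),(x_{3},y_{3})\}.
\]

By Lemma \ref{lem:vieta}, the roots of $F_{1,1}$ are $x_{1},x_{2},x_{3}\in U$ and some $x_{4}\in-U$. Put $y_{4}=\gamma(x_{4})$. Then $|y_{4}|=1$, and (\ref{eq:roots}) gives
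\begin{equation}\label{eq:fourth}
\gamma^{\sigma}(x_{4}^{2})=y_{4}^{2}.
\end{equation}
Let $G$ be the polynomial $F_{1,1}$ formed with $\gamma^{-1}$ in place of $\gamma$. Since $T_{1,-1}$ is full, Lemma \ref{lem:vieta} for $\gamma^{-1}$ shows that the roots of $G$ are $y_{1},y_{2},y_{3}$ and an element of $-U$. Equation (\ref{eq:fourth}) can be written as $(\gamma^{-1})^{\sigma}(y_{4}^{2})=\gamma^{-1}(y_{4})^{2}$, so $y_{4}$ is a root of $G$. It differs from $y_{1},y_{2},y_{3}$ because $\gamma$ is injective. Hence $y_{4}\in-U$, and $(x_{4},y_{4})\in T$.

Finally, $-x_{4}$ and $-y_{4}$ lie in $U$, so (\ref{eq:fourth}) says that $\gamma^{\sigma}(\sigma(-x_{4}))=\sigma(-y_{4})$. Therefore $\gamma(-x_{4})=-y_{4}$, and $(x_{4},y_{4})$ is antipodal, a contradiction.
\end{proof}

\subsection{The normal form}\label{sec:normal}

By Proposition \ref{prop:antipodal}, after rotations the antipodal points are $\pm(1,1)$. Then $b=c$ and $a=d$, so $\gamma=\gamma_{k}$ for some $k\in\Omega\setminus\{0,\pm1\}$. The graph of $\gamma_{k}$ has the equation
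\begin{equation}\label{eq:curve}
k(xy-1)=y-x.
\end{equation}
Since $\gamma_{-k}(z)=-\gamma_{k}(-z)$ and $\gamma_{1/k}(z)=1/\gamma_{k}(z)$, we have $\gamma_{k}\approx\gamma_{-k}\approx\gamma_{1/k}$.

The involutions
\[
(x,y)\mapsto(1/x,1/y)\quad\text{and}\quad(x,y)\mapsto(-y,-x)
\]
generate a group $V$ of order $4$, which preserves $T$ and $T^{*}=T\setminus\{\pm(1,1)\}$. As $|T^{*}|\geq12$, Lemma \ref{lem:coset} applies. Comparing $(x,y)\in T^{*}$ with its images under the two involutions, we find that $x^{2}\in M$ and $x/y\in M$. Therefore
\[
T^{*}\subseteq M^{2}\quad\text{or}\quad T^{*}\subseteq(iM)^{2}.
\]
Each case will produce one of the two maps in Theorem \ref{thm:maps}. In both we use the fact that every element of $U^{2}$ can be written as $(v/u,uv)$ with $u,v\in U$.

\subsection{The case \texorpdfstring{$T^{*}\subseteq M^{2}$}{T* in M x M}}

Here $T$ is the union of the four sets $T_{\varepsilon,\delta}$. The involution $(x,y)\mapsto(1/x,1/y)$ acts on each of $T_{1,1}$ and $T_{-1,-1}$ with exactly one fixed point. These sets thus have odd cardinality, so each has at most three elements, and $|T|\leq3+3+4+4=14$. Equality must hold, so we can choose $u_{j},v_{j}\in U$ with
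\[
(v_{1}/u_{1},-u_{1}v_{1})\in T_{1,-1},\quad(-v_{2}/u_{2},u_{2}v_{2})\in T_{-1,1},\quad(v_{3}/u_{3},u_{3}v_{3})\in T_{1,1}\setminus\{(1,1)\}.
\]
For these points, (\ref{eq:curve}) reads
\begin{equation}\label{eq:three}
C(u_{1})=kC(v_{1}),\qquad C(u_{2})=-kC(v_{2}),\qquad S(u_{3})=kS(v_{3})\neq0.
\end{equation}
Put $W_{j}=C(u_{j}^{2})$ and $Z_{j}=C(v_{j}^{2})$. Squaring (\ref{eq:three}) gives
\[
W_{1}+2=k^{2}(Z_{1}+2),\qquad W_{2}+2=k^{2}(Z_{2}+2),\qquad W_{3}-2=k^{2}(Z_{3}-2).
\]
Next apply $\sigma$ to (\ref{eq:three}). The third equation yields $kC(u_{3})=k'C(v_{3})$, which we square. The result is
\begin{equation}\label{eq:conjugate}
W_{1}=k'Z_{1},\qquad W_{2}=-k'Z_{2},\qquad k^{2}(W_{3}+2)=(k')^{2}(Z_{3}+2).
\end{equation}
Now eliminate the $W_{j}$. The first two columns give $(k'-k^{2})Z_{1}=-(k'+k^{2})Z_{2}=2(k^{2}-1)\neq0$, so $k'\neq\pm k^{2}$, and we obtain
\[
Z_{1}=\frac{2(k^{2}-1)}{k'-k^{2}},\qquad Z_{2}=-\frac{2(k^{2}-1)}{k'+k^{2}},\qquad Z_{3}+2=-\frac{4k^{2}(k^{2}-1)}{(k')^{2}-k^{4}}.
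\]
Adding these, we get $Z_{1}+Z_{2}+Z_{3}=-2$. The system (\ref{eq:three}) is unchanged when $u_{j}$ and $v_{j}$ are exchanged and $k$ is replaced by $1/k$, so also $W_{1}+W_{2}+W_{3}=-2$.

By Lemma \ref{lem:equations}(a), both $(Z_{j})$ and $(W_{j})$ are permutations of $(-1,\varphi^{-1},-\varphi)$. By (\ref{eq:conjugate}), $k'$ is real and $|k'|=|W_{1}|/|Z_{1}|=|W_{2}|/|Z_{2}|$. So $|k'|$ is a quotient of two elements of $\{\varphi^{-1},1,\varphi\}$ in two different ways, which excludes $\varphi^{\pm2}$. Also $k'\neq\pm1$. Hence $k'\in\{\pm\varphi,\pm\varphi^{-1}\}$, and $\gamma_{k}\approx\gamma_{k'}\approx\gamma_{1/\varphi}$. Since $1/\varphi=2\sin18^{\circ}$, this proves Theorem \ref{thm:maps} in the present case.

\subsection{The case \texorpdfstring{$T^{*}\subseteq(iM)^{2}$}{T* in iM x iM}}

We say that $(x,y)\in T^{*}$ has type I if $xy\in-U$, and type II if $xy\in U$. The group $V$ preserves the types. Every $V$-orbit in $T^{*}$ contains a point with $y\in iU$. By (\ref{eq:curve}), such a point is described as follows, with $u,v\in U$:
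\begin{align}
\text{type I:} &\quad (x,y)=(iv/u,iuv), & kC(v) & =-iS(u),\label{eq:typeI}\\
\text{type II:} &\quad (x,y)=(-iv/u,iuv), & kS(v) & =iC(u).\label{eq:typeII}
\end{align}
If $t=xy$, then $y$ and $-x$ are the roots of $z^{2}-k(t-1)z-t$. So an orbit is determined by $\{t,1/t\}$. As $t=\mp v^{2}$, an orbit of a given type is determined by $C(v)$.

Replacing $k$ by $1/k$ replaces each $(x,y)$ by $(x,1/y)$, and this exchanges the types because $y^{2}\in-U$. We may therefore assume that at least six points have type I. Then there are at least two orbits of type I.

Take any two distinct orbits of type I, with parameters $(u_{1},v_{1})$ and $(u_{2},v_{2})$. Then $C(v_{1})\neq C(v_{2})$, so $u_{1}\neq u_{2}$ by (\ref{eq:typeI}). Eliminating $k$ gives $S(u_{1})C(v_{2})=S(u_{2})C(v_{1})$, that is,
\[
S(u_{1}v_{2})+S(u_{1}/v_{2})+S(v_{1}/u_{2})+S(1/(u_{2}v_{1}))=0.
\]
The product of the four arguments is $(u_{1}/u_{2})^{2}\neq1$. By Lemma \ref{lem:equations}(c), $v_{2}^{2}$ or $v_{1}^{2}$ has order $3$. So among any two orbits of type I, one has $C(v)=-1$. At most one orbit of type I has this property, and therefore there are exactly two orbits of type I. Applying (\ref{eq:typeI}) to the one with $C(v)=-1$, we get
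\[
k=iS(w)\quad\text{for some }w\in U.
\]

These two orbits contain at most eight points, so there is also an orbit of type II. For any such orbit, (\ref{eq:typeII}) becomes $S(w)S(v)=C(u)$, or
\[
C(u)+C(w/v)=C(wv).
\]
By Lemma \ref{lem:equations}(b), $w/v$ has order $5$ and $wv$ has order $3$. Thus their product $w^{2}$ has order $15$, and so does $w$. Moreover, $v^{5}=w^{5}$ and $v^{3}=w^{-3}$ give $v=w^{-11}$. So there is only one orbit of type II, and $|T|\leq2+3\cdot4=14$.

Finally, some element of $\Gal(\Omega/\mathbb{Q})$ fixes $i$ and sends $w$ to $\exp(-2\pi i/15)$. It sends $k$ to $2\sin24^{\circ}$. This completes the proof of Theorem \ref{thm:maps}. \qed

\section{Proof of Theorem \texorpdfstring{\ref{thm:main}}{3}}\label{sec:main}

A nontrivial pair of length $n\geq14$ gives $n$ points $(s_{j},t_{j})$ of $T(\gamma)$ for some $\gamma\notin H$. By Theorem \ref{thm:maps}, $n=14$ and these points are all of $T(\gamma)$. After the operations of Example \ref{ex:operations}, we may take $\gamma=\gamma_{k}$ with $k=2\sin18^{\circ}$ or $2\sin24^{\circ}$. It remains to exhibit $14$ points of $T(\gamma_{k})$ for each value.

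If $\sin\alpha=k\sin\beta$, then $(e^{i(\beta-\alpha)},e^{i(\beta+\alpha)})$ satisfies (\ref{eq:curve}). The problem is thus one about equal ratios of sines, a subject treated in general by Myerson \cite{Myerson}. We need only the identities
\[
2\sin18^{\circ}=\frac{\sin18^{\circ}}{\sin30^{\circ}}=\frac{\sin30^{\circ}}{\sin54^{\circ}}=\frac{\sin36^{\circ}}{\sin72^{\circ}},\qquad2\sin24^{\circ}=\frac{\sin24^{\circ}}{\sin30^{\circ}}=\frac{\sin48^{\circ}}{\sin66^{\circ}}=\frac{\sin54^{\circ}}{\sin84^{\circ}}.
\]
They follow from the double angle formula, from $2\sin18^{\circ}=\varphi^{-1}$ and $2\sin54^{\circ}=\varphi$, and from
\[
2\sin24^{\circ}\sin84^{\circ}=\cos60^{\circ}-\cos108^{\circ}=\tfrac{1}{2}(1+\varphi^{-1})=\sin54^{\circ}.
\]
Each quotient gives a $V$-orbit of four points, and we also have the two antipodal points.
\begin{itemize}
\item For $k=2\sin18^{\circ}$, the exponents of these points with respect to $\exp(2\pi i/30)$ are
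\[
(0,0),\ (15,15),\ \pm(1,4),\ \pm(11,14),\ \pm(2,7),\ \pm(8,13),\ \pm(3,9),\ \pm(6,12).
\]
Adding $(3,9)$ to each gives the first pair of Theorem \ref{thm:main}.
\item For $k=2\sin24^{\circ}$, the exponents with respect to $\exp(2\pi i/60)$ are
\[
(0,0),\ (30,30),\ \pm(1,9),\ \pm(21,29),\ \pm(3,19),\ \pm(11,27),\ \pm(5,23),\ \pm(7,25).
\]
Adding $(1,9)$ to each gives the second pair.
\end{itemize}
Both pairs are nontrivial, since $\gamma_{k}\notin H$ and three points determine the map. The group generated by the quotients $s_{j}/s_{l}$ and $t_{j}/t_{l}$ is unchanged by the operations of Example \ref{ex:operations}. It is $\mu_{30}$ for the first pair and $\mu_{60}$ for the second, so the two pairs are inequivalent. \qed

\medskip

As a by-product, we recover without a computer a result of Poonen and Rubinstein \cite{PR}.

\begin{cor}
At most seven diagonals of a regular polygon pass through an interior point other than its center.
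\end{cor}

\begin{proof}
Take the vertices to be $\mu_{n}$, and let $p\neq0$ be the point. The map $z\mapsto(p-z)/(1-\overline{p}z)$ is not in $H$, and it exchanges the endpoints of every chord through $p$. Eight diagonals would give $16$ points on its graph, contradicting Theorem \ref{thm:maps}.
\end{proof}

\end{document}
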